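\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{hyp}{Hyp$(n,r)$}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ratmap}{\dashrightarrow}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dr}{dr}

\begin{document}

\title[Sub-maximal dynamical rank]{Varieties of sub-maximal dynamical rank:\\ a short proof and a correction}
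\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Li gave a partial classification of the normal projective $n$-folds on which $\bZ^{n-2}$ acts with positive entropy.
We show by example that two clauses of their theorem, both about covers \'etale in codimension one, are false as stated, and we give a short proof of the theorem with these clauses corrected.
The proof does not assume Zhang's classification in maximal rank.
It recovers the part that is needed from a single log canonical model, with no equivariant minimal model program.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this note are complex and projective.
For a normal variety $X$, put $N^1(X)=\NS(X)\otimes\bR$.
The spectral radius $d_1(g)$ of an automorphism $g$ on $N^1(X)$ is its \emph{first dynamical degree}, and $g$ has \emph{positive entropy} when $d_1(g)>1$.
Following \cite{HL21}, we use this shorthand for a pair $(X,G)$.

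\begin{hyp}
The variety $X$ is normal of dimension $n$, the group $G\le\Aut(X)$ is isomorphic to $\bZ^r$ with $r\ge1$, and $d_1(g)>1$ for every $g\ne1$ in $G$.
\end{hyp}

The hypothesis forces $r\le n-1$, by Dinh and Sibony \cite{DS04}.
When $r=n-1$ and $X$ is not rationally connected, the birational type of $X$ was determined by Cantat \cite{Can99} for $n=2$ and by Zhang \cite{Zha16} for $n\ge3$.
Zhang's proof runs a $G$-equivariant minimal model program, as does the recent relative version in \cite{Li26}.

Building on Zhang's theorem, Hu and Li treated $r=n-2$ in \cite[Theorem~1.2]{HL21}.\footnote{Statements and numbering from \cite{HL21} are those of the arXiv version.}
Our purpose is to prove their theorem more simply.
It cannot be proved word for word, because two of its clauses fail for smooth fourfolds.
Here is the corrected statement; the terminology is recalled in Section~\ref{sec:prelim}.

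\begin{theorem}\label{thm:main}
Assume {\rm Hyp}$(n,n-2)$ for $(X,G)$, where $n\ge3$.
Then $\kappa(X)\le1$, and the following statements hold once $G$ is replaced by a suitable subgroup of finite index.
\begin{enumerate}
\item If $\kappa(X)=1$, then $G$ acts trivially on the base curve of the Iitaka fibration and faithfully on a very general fiber $F$.
This fiber is $G$-equivariantly birational to a K3 surface, an Enriques surface or a Q-abelian variety.

\item If $X$ is klt and $K_X\equiv0$, then $X$ has a $G$-equivariant quasi-\'etale cover $Y$ of one of the following types:
\begin{enumerate}
\item a weak Calabi--Yau variety;
\item an abelian variety;
\item the product of a weak Calabi--Yau surface and an abelian variety;
\item the product of a nonzero abelian variety and a weak Calabi--Yau variety of dimension $\ge3$ that is $G$-equivariantly birational to a Q-abelian variety.
\end{enumerate}
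In type {\rm(d)}, a further finite cover of $Y$ is $G$-equivariantly birational to an abelian variety.

\item If $X$ is uniruled but not rationally connected, then the base $Z$ of its special MRC fibration is birational to a curve of positive genus, a K3 surface, an Enriques surface, or the quotient $A/\Gamma$ of an abelian variety by a finite group acting freely outside a finite set.

If $\dim Z\ge3$, there is a $G$-equivariant finite cover $X'\to X$ on which $X\ratmap A/\Gamma$ lifts to a $G$-equivariant MRC fibration $X'\ratmap A$.
Every branch divisor of this cover is mapped to a singular point of $A/\Gamma$.
In particular, the cover is quasi-\'etale if $Z\ratmap A/\Gamma$ contracts no divisor.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) There are two changes from \cite[Theorem~1.2]{HL21}.
Type (d) is missing there, and the cover $X'\to X$ is asserted to be always quasi-\'etale.
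Examples~\ref{ex:zero} and~\ref{ex:neg} show that both changes are necessary.
Neither affects the case $n=3$.
The two errors have one source: the proofs of \cite[Lemmas~3.3 and~3.6]{HL21} carry a quasi-\'etale cover across a birational map, and the new cover may ramify along the contracted divisors.

(2) The proof in \cite{HL21} quotes Zhang's and Cantat's classifications, the rank inequality of \cite{Zha09,Hu20}, the product formula of \cite{DN11}, the structure theorem of \cite{DS04}, and the Albanese closure of \cite{NZ10}.
We assume none of these.
The main saving is Proposition~\ref{prop:contraction}, which involves no group.
It reaches the end product of Zhang's program by one morphism, whose equivariance is then immediate.
In addition, a single form of the Hodge index argument of \cite{DS04} (Lemma~\ref{lem:product}) gives all the facts about entropy that we need, and counting covers (Lemma~\ref{lem:lift}) replaces the Albanese closure.
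The results we do quote are general theorems with no dynamical hypothesis, each stated where it is used.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Our reference for birational geometry is \cite{KM98}.
In this section, $X$ is a normal variety of dimension $n$ and $G$ is a free abelian group of finite rank.
Actions are biregular but need not be faithful, and a rational map is \emph{equivariant} if it intertwines two such actions.
We freely use equivariant resolution of singularities.
To \emph{shrink} $G$ is to replace it by a subgroup of finite index.

A \emph{cover} is a finite surjective morphism of normal varieties.
It is \emph{quasi-\'etale} if it is \'etale in codimension one; by purity, it is then \'etale over the smooth locus.
A variety is \emph{Q-abelian} if it has a quasi-\'etale cover by an abelian variety.
A variety $S$ is \emph{weak Calabi--Yau} if it has canonical singularities, $K_S\sim0$, and $q(S')=h^1(\mathcal O_{S'})$ vanishes for all quasi-\'etale covers $S'\to S$.

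\subsection{Weak decomposition}

Since we may shrink $G$, there is no need to choose covers canonically.
The next argument is standard; for its second half compare \cite[Lemma~2.4]{Zha13}.

\begin{lemma}\label{lem:lift}
Let $Y\to X$ be a quasi-\'etale cover.
After shrinking, any action of $G$ on $X$ lifts to $Y$.
\end{lemma}

\begin{proof}
The group $\pi_1(X_{\rm reg})$ is finitely generated, so $X$ has finitely many quasi-\'etale covers of each degree, up to isomorphism.
These are permuted by $G$, so after shrinking every $g\in G$ has a lift $\tilde g\in\Aut(Y)$.
The pairs $(g,\tilde g)$ form an extension of $G$ by the finite group $\Aut(Y/X)$.
This extension is finitely generated and has finite conjugacy classes, so its center has finite index $e$.
The $e$-th powers of lifts of a basis of $G$ therefore commute, and they define an action of the subgroup of $e$-th powers in $G$.
\end{proof}

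\begin{lemma}[{cf.~\cite[Lemma~2.14 and Proposition~3.5]{NZ10}}]\label{lem:decomp}
Let $G$ act on a klt variety $X$ with $K_X\equiv0$.
After shrinking $G$, there is an equivariant quasi-\'etale cover $S\times A\to X$, where $S$ is weak Calabi--Yau, $A$ is abelian, and $G$ acts diagonally.
Either factor may be a point.
\end{lemma}

\begin{proof}
We have $K_X\sim_\bQ0$ by \cite[Corollary~V.4.9]{Nak04}, and the index-one cover of $X$ is canonical with trivial canonical divisor.
So there are quasi-\'etale covers $S\times A\to X$ with $A$ abelian, $S$ canonical and $K_S\sim0$.
Choose one with $\dim A$ maximal.
By \cite[Theorem~8.3]{Kaw85}, a canonical variety $S'$ with $K_{S'}\sim0$ has an \'etale cover $S''\times A'$ with $A'$ abelian of dimension $q(S')$.
Maximality thus makes $S$ weak Calabi--Yau.
Lift $G$ by Lemma~\ref{lem:lift}.

As $q(S)=0$, all morphisms $S\to A$ are constant.
Each $g\in G$ therefore has the form $(s,a)\mapsto(u_a(s),v(a))$ with $u_a\in\Aut(S)$.
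Let $H$ be very ample on $S$.
Since $\Pic^0(S)=0$, the line bundle $u_a^*H$ does not depend on $a$.
Hence $a\mapsto u_au_0^{-1}$ is a morphism from $A$ to the affine group $\mathrm{PGL}(H^0(S,H))$, and it is constant.
\end{proof}

\subsection{Special MRC fibration}\label{sub:mrc}

Consider the dominant maps $\pi'\colon X\ratmap Z'$ to normal non-uniruled varieties whose graph is equidimensional over $Z'$ with rationally connected general fibers.
By \cite[Theorem~4.18]{Nak10}, one of them, $\pi\colon X\ratmap Z$, has the property that for every $\pi'$ there is a birational morphism $\nu\colon Z'\to Z$ with $\pi=\nu\circ\pi'$.
This $\pi$ is the \emph{special MRC fibration}.
Taking $\pi'=\pi\circ g^{\pm1}$ shows that each $g\in\Aut(X)$ descends to an automorphism of $Z$.

\subsection{Dynamical ranks}

We regard a product of $k$ classes of $N^1(X)$ as a multilinear form in $n-k$ further classes, and as zero if $k>n$.
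A nonzero product of nef classes is positive on all tuples of ample classes.
The Hodge index theorem will be used in the following form, for a product $\theta$ of $n-2$ nef classes and $a,b\in N^1(X)$:
\begin{equation}\label{eq:hodge}
\theta a^2>0,\quad \theta ab=0,\quad \theta b^2\ge0
\qquad\Longrightarrow\qquad \theta bx=0\ \text{ for all }x\in N^1(X).
\end{equation}
Indeed, the form $(x,y)\mapsto\theta xy$ is a limit of positive multiples of intersection forms on complete intersection surfaces, so it has at most one positive eigenvalue.
It is thus negative semidefinite on $a^\perp$, and $b$ lies in its kernel.

Let $v\ne0$ be a vector in a finite-dimensional real representation of $G$.
Say that $v$ has \emph{weight} $\lambda\in\Hom(G,\bR)$ if, for every $g$, all complex eigenvalues of $g$ on the span of $Gv$ have absolute value $e^{\lambda(g)}$.
We do not require $v$ to be an eigenvector.
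If $G$ acts on $X$, a nonzero product of classes of weights $\lambda_i$ has weight $\sum\lambda_i$, because eigenvalues multiply in tensor products.

The next lemma is a variant of \cite[Lemme~4.4]{DS04}.
See \cite{HZ25} for an algebraic account of the method of that paper.

\begin{lemma}\label{lem:product}
Let $G$ act on $X$, and let $D_1,\dots,D_k$ be nonzero nef classes, each having a weight.
Suppose that for each $\lambda$, the product of the $D_i$ of weight $\lambda$ is nonzero.
Then $D_1\cdots D_k\ne0$. In particular, $k\le n$.
\end{lemma}

\begin{proof}
If not, pass to a minimal subfamily with vanishing product, so that $k\le n+1$.
By hypothesis, two of its members have different weights, say $D_1$ and $D_2$.
Put $\eta=D_3\cdots D_k$.
Then $\eta D_1$ and $\eta D_2$ are nonzero and have different weights.
We obtain a contradiction by showing that they are proportional.

This is clear if $k=n+1$.
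Otherwise, take ample classes $a_0,\dots,a_{n-k}$ and put
\[
\theta=\eta a_1\cdots a_{n-k},\qquad
c=\frac{\theta a_0D_1}{\theta a_0D_2},\qquad b=D_1-cD_2.
\]
Then $\theta a_0^2>0$ and $\theta a_0b=0$, while $\theta b^2\ge0$ because $\theta D_1D_2=0$.
By \eqref{eq:hodge}, the ratio $c$ does not depend on $a_0$.
It is symmetric in the $a_i$, so it is constant.
Since ample classes span $N^1(X)$, we get $\eta D_1=c\,\eta D_2$.
\end{proof}

Let $\Lambda=\Lambda(G|_X)$ be the set of nonzero $\lambda\in\Hom(G,\bR)$ for which some nef class $L_\lambda\ne0$ satisfies $g^*L_\lambda=e^{\lambda(g)}L_\lambda$ for all $g$.
Lemma~\ref{lem:product} gives $|\Lambda|\le n$.
Put $N(G|_X)=\{g\in G: d_1(g)=1\}$.

\begin{lemma}[cf.~\cite{DS04}]\label{lem:rank}
The set $N(G|_X)$ is the common kernel of the $\lambda\in\Lambda$.
The rank of $G/N(G|_X)$ is the dimension of the span of $\Lambda$, and it is less than $|\Lambda|$ if $\Lambda\ne\varnothing$.
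\end{lemma}

\begin{proof}
A linear map preserving a closed convex cone that spans the space and contains no line has an eigenvector in that cone for its spectral radius \cite{Bir67}.
Suppose $d_1(g)>1$.
Apply this fact to $g$ on the nef cone, and then to each generator of $G$ in turn on the $G$-stable cone of eigenvectors just obtained.
This produces $\lambda\in\Lambda$ with $\lambda(g)=\log d_1(g)$.
If instead $d_1(g)=1$, then all eigenvalues of $g^*$ have absolute value one, as $\det g^*=\pm1$.

It follows that the map $G\to\bR^\Lambda$ has kernel $N(G|_X)$, and that every nonzero vector in its image has a positive coordinate.
The image is discrete, since a bound on $d_1(g)$ leaves finitely many possibilities for the integral characteristic polynomial of $g^*$.
So it is a lattice in its span.
If $\Lambda\ne\varnothing$, this span is a proper subspace, since a full lattice meets the open negative orthant.
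\end{proof}

The rank of $G/N(G|_X)$ is the \emph{dynamical rank} $\dr(G|_X)$.
Shrinking $G$ does not change it.

\begin{lemma}[{cf.~\cite[Lemma~2.10]{Zha09}, \cite[Lemmas~4.3 and~4.4]{Hu20}}]\label{lem:fibration}
Let $f\colon X\ratmap Y$ be a dominant equivariant map to a normal variety of dimension $m$.
\begin{enumerate}
\item If $m=n$, then $N(G|_X)=N(G|_Y)$.
\item If $m<n$, then $\dr(G|_X)\le\dr(G|_Y)+n-m-1$.
\item If $0<m<n$ and $\dr(G|_X)=n-2$, then $\dr(G|_Y)=m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using the two projections from the normalized graph, we may assume that $f$ is a morphism.
Since $f^*$ is injective, $G_0=N(G|_Y)$ contains $N(G|_X)$, so
\[
\dr(G|_X)=\dr(G|_Y)+\dr(G_0|_X).
\]
If $H$ is ample on $Y$, then $f^*H$ has weight $0$ for $G_0$, and $(f^*H)^m\ne0$.
Apply Lemma~\ref{lem:product} to $m$ copies of $f^*H$ and the classes $L_\lambda$ with $\lambda\in\Lambda(G_0|_X)$.
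It gives $|\Lambda(G_0|_X)|\le n-m$, so Lemma~\ref{lem:rank} yields (1) and (2).
Finally, (3) follows from (2) and $\dr(G|_Y)\le m-1$.
\end{proof}

\subsection{Maximal dynamical rank}

The following statement takes the place of the equivariant minimal model program.

\begin{proposition}\label{prop:contraction}
Let $V$ be a smooth variety of dimension $m\ge2$ with $K_V$ pseudo-effective.
Let $L\in N^1(V)$ be nef and big, with $K_V\cdot L^{m-1}=0$.
Then $L=\varphi^*H$ for a birational morphism $\varphi\colon V\to Y$ and an ample class $H\in N^1(Y)$, where $Y$ has canonical singularities and $K_Y\equiv0$.
\end{proposition}

\begin{proof}
By Kodaira's lemma, $L$ is the class of an effective $\bR$-divisor $\Delta$ with $(V,\Delta)$ klt.
As $K_V+\Delta$ is big, this pair has a log canonical model $\varphi\colon V\ratmap Y$ by \cite[Theorem~1.2]{BCHM10}.
Thus $\varphi$ is birational, $(Y,\varphi_*\Delta)$ is klt, $H=K_Y+\varphi_*\Delta$ is ample, and on a common resolution $p\colon W\to V$, $q\colon W\to Y$ we have
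\[
p^*(K_V+\Delta)=q^*H+E
\]
with $E$ effective and $q$-exceptional.
Write $K$, $L$, $H$ for the pullbacks of $K_V$, $L$, $H$ to $W$.
We shall prove that the class
\[
P\coloneqq H-L\equiv K-E
\]
is zero.

\emph{Step 1: $P$ is pseudo-effective.}
Fix an effective $\bR$-divisor $N$ on $W$ with $L-N$ ample, and let $0<\varepsilon<1/2$.
Represent the big class $K+\varepsilon L$ by an effective $\bR$-divisor $D$.
Represent the ample class $(1-\varepsilon)L-\varepsilon N$ by an effective $\bR$-divisor $C$ sharing no component with $E$.
Then $D+\varepsilon N+C-E\equiv H$ is numerically trivial over $Y$ and has effective pushforward.
It is therefore effective, by the negativity lemma \cite[Lemma~3.39]{KM98}.
By the choice of $C$, the divisor $D+\varepsilon N-E$ is effective too.
Its class is $P+\varepsilon(L+N)$, and we let $\varepsilon\to0$.

\emph{Step 2: $P=0$.}
Let $a$ be ample on $W$.
We show by descending induction on $k$ that $PL^ka^{m-1-k}=0$.
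For $k=m-1$, we have
\[
0\le PL^{m-1}=-EL^{m-1}\le0.
\]
Assume the claim for some $k\ge1$, and put $\theta=L^{k-1}a^{m-1-k}$.
Then $\theta L^2>0$ and $\theta LP=0$, so $\theta P^2=\theta PH\ge0$ by Step~1.
Now \eqref{eq:hodge} gives $\theta Pa=0$, which is the claim for $k-1$.
Hence $Pa^{m-1}=0$, and a pseudo-effective class of degree zero is zero.

\emph{Step 3: conclusion.}
Since $L\equiv H$ on $W$, every curve contracted by $p$ is contracted by $q$.
So $\varphi$ is a morphism and we may take $W=V$.
Then $L=\varphi^*H$ and $K_V\equiv E$.
Klt singularities are rational, so $\varphi^*\colon\Pic^0(Y)\to\Pic^0(V)$ is an isomorphism.
The numerically trivial divisor $K_V-E$ is a real combination of algebraically trivial divisors, whence $K_V-E\sim_\bR\varphi^*D_0$ with $D_0$ an $\bR$-Cartier divisor and $D_0\equiv0$.
Pushing forward gives $K_Y\sim_\bR D_0$.
Thus $K_Y$ is $\bQ$-Cartier and numerically trivial, and $K_V=\varphi^*K_Y+E$ by the negativity lemma.
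As $E\ge0$, the singularities of $Y$ are canonical.
\end{proof}

We can now recover the results of Cantat and Zhang for non-uniruled varieties.
The class $L$, the vanishing \eqref{eq:vanish} and the use of $c_2$ below come from \cite{DS04,Zha16}.

\begin{theorem}[cf.~\cite{Can99,Zha16}]\label{thm:max}
Let $G$ act on a normal non-uniruled variety $V$ of dimension $m\ge2$, with $\dr(G|_V)=m-1$.
Then $V$ is equivariantly birational to a K3 surface, an Enriques surface, or the quotient $A/\Gamma$ of an abelian variety by a finite group acting freely outside a finite set.
In the last case, the action lifts to $A$ after shrinking $G$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fibration}(1), we may assume that $V$ is smooth.
As $V$ is not uniruled, $K_V$ is pseudo-effective \cite[Corollary~0.3]{BDPP13}.

By Lemmas~\ref{lem:product} and~\ref{lem:rank}, the set $\Lambda(G|_V)$ consists of exactly $m$ weights $\lambda_i$, whose nef eigenclasses $L_i$ satisfy $L_1\cdots L_m>0$.
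Hence $L=\sum L_i$ is nef and big, and $\sum\lambda_i=0$.
Up to scaling this is the only linear relation among the $\lambda_i$, since their span has dimension $m-1$.
So for $0<k<m$, no sum of $k$ of them vanishes, even with repetitions.
Expanding $L$, we obtain
\begin{equation}\label{eq:vanish}
\beta(L,\dots,L)=0
\end{equation}
for every $G$-invariant $k$-linear form $\beta$ on the span of the $L_i$, where $0<k<m$.

In particular $K_V\cdot L^{m-1}=0$.
Take $\varphi\colon V\to Y$ and $H$ from Proposition~\ref{prop:contraction}.
A curve $C$ is contracted by $\varphi$ exactly when $L_i\cdot C=0$ for all $i$.
This condition is $G$-invariant, so the action descends to $Y$.
If $m=2$, the minimal resolution of $Y$ is equivariant and has $K\equiv0$.
It is a K3, Enriques, abelian or bielliptic surface, and the last two are free quotients of abelian surfaces.

Suppose $m\ge3$.
The $G$-stable subspace $\varphi^*N^1(Y)$ contains $L$, so it contains each $L_i$, the weights being distinct.
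Let $\Sigma\subsetneq Y$ be the $G$-stable closed set over which $\varphi$ is not an isomorphism.
If $k=\dim\Sigma>0$, then intersection with the sum of its $k$-dimensional components is an invariant $k$-linear form on $N^1(Y)$.
It is positive on $(H,\dots,H)$, contrary to \eqref{eq:vanish}.
So $\Sigma$ is finite, and $Y$ has isolated singularities.

Put $\beta(H_1,\dots,H_{m-2})=c_2(V)\cdot\varphi^*H_1\cdots\varphi^*H_{m-2}$.
Since $Y$ is canonical and smooth in codimension two with $K_Y\equiv0$, two general theorems apply:
\begin{itemize}
\item $\beta$ is nonnegative on ample classes \cite[Theorem~1.1]{Miy87};
\item if $\beta$ vanishes on some tuple of ample Cartier divisors, then $Y$ has a quasi-\'etale Galois cover by an abelian variety \cite[Theorem~1.17]{GKP16}.
\end{itemize}
Fix an ample Cartier divisor $H_0$, and write $tH=H_0+H'$ with $t>0$ and $H'$ ample.
By \eqref{eq:vanish}, $\beta(tH,\dots,tH)=0$.
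All terms of its expansion are nonnegative, so $\beta(H_0,\dots,H_0)=0$.
Hence $Y=A/\Gamma$, and $\Gamma$ acts freely away from the preimage of the finite singular locus.
The last assertion of the theorem is Lemma~\ref{lem:lift}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We take the three cases in order, and follow each corrected assertion with its counterexample.
In the three lemmas, $(X,G)$ satisfies Hyp$(n,n-2)$ with $n\ge3$, and $G$ is shrunk whenever necessary.

\begin{lemma}\label{lem:pos}
If $\kappa(X)>0$, then $\kappa(X)=1$ and Theorem~\ref{thm:main}{\rm(1)} holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fibration}(1), we may pass to a smooth equivariant model on which the Iitaka fibration is a morphism $X\to B$.
The pluricanonical representations of $\Aut(X)$ have finite image \cite[Theorem~14.10]{Uen75}, so we may assume that $G$ acts trivially on $B$.
Lemma~\ref{lem:fibration}(1) excludes $\dim B=n$.
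Part (2) of that lemma then gives $n-2\le n-\dim B-1$, so $\dim B=1$.

A very general fiber $F$ is a $G$-invariant nef divisor.
By Lemma~\ref{lem:product}, $F\cdot L_\lambda\ne0$ for each $\lambda\in\Lambda(G|_X)$.
So $L_\lambda|_F\ne0$, and $\Lambda(G|_X)\subseteq\Lambda(G|_F)$.
By Lemma~\ref{lem:rank}, the group $N(G|_F)$ is trivial.
Thus $G$ acts faithfully on $F$, with dynamical rank $n-2=\dim F-1$.
Since $\kappa(F)=0$, the fiber is not uniruled, and Theorem~\ref{thm:max} applies.
\end{proof}

\begin{lemma}\label{lem:zero}
If $X$ is klt and $K_X\equiv0$, then Theorem~\ref{thm:main}{\rm(2)} holds.
\end{lemma}

\begin{proof}
Take $Y=S\times A$ from Lemma~\ref{lem:decomp}.
There are no weak Calabi--Yau curves, so $Y$ has type (a), (b) or (c) unless $3\le\dim S<n$.
In that case $\dr(G|_S)=\dim S-1$, by Lemma~\ref{lem:fibration}(1) and~(3).
As $\kappa(S)=0$, Theorem~\ref{thm:max} makes $S$ equivariantly birational to a Q-abelian variety $A'/\Gamma$, with $G$ acting on $A'$.
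This is type (d).
Let $S'$ be the normalization of $S$ in $\bC(A')$.
Then $S'\times A$ is an equivariant cover of $Y$, and it is equivariantly birational to $A'\times A$.
\end{proof}

\begin{example}\label{ex:zero}
We show that \cite[Theorem~1.2(2)]{HL21} fails for every $n\ge4$.
Let $\omega=e^{2\pi i/3}$ and $E=\bC/\bZ[\omega]$.
If $R$ is the ring of integers of a totally real field of degree $k$, the squares of its units form a group $G_k\simeq\bZ^{k-1}$ acting on $E\otimes_\bZ R\simeq E^k$ (cf.~\cite[Exemple~4.5]{DS04}).
Each $g\ne1$ in $G_k$ has a real conjugate $\sigma(g)>1$, and $\sigma(g)^2$ is an eigenvalue of $g$ on $N^1(E^k)$.
So $g$ has positive entropy.

Let $T$ be the blowup of $E^3/\langle\omega\rangle$ at its $27$ singular points, where $\omega$ acts as a scalar.
This is the well-known smooth, simply connected threefold with $K_T\sim0$ from \cite{Bea83}; its automorphisms are studied in \cite{OT15}.
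The group $G_3$ commutes with $\omega$, so it acts on $T$.
Its nontrivial elements still have positive entropy, by Lemma~\ref{lem:fibration}(1).
Therefore
\[
X=T\times E^{n-3},\qquad G=G_3\times G_{n-3}\simeq\bZ^{n-2}
\]
satisfy Hyp$(n,n-2)$, with $X$ smooth and $K_X\sim0$.

Any quasi-\'etale cover $Y$ of $X$ is \'etale, so it is the product of $T$ and an abelian variety.
Hence $q(Y)=n-3$.
Varieties of types (a), (b) and (c) have irregularity $0$, $n$ and $n-2$, respectively.
Since $q$ is a birational invariant of varieties with rational singularities, $Y$ is not birational to any of them.
\end{example}

\begin{lemma}\label{lem:neg}
If $X$ is uniruled but not rationally connected, then Theorem~\ref{thm:main}{\rm(3)} holds.
\end{lemma}

\begin{proof}
The special MRC fibration $\pi\colon X\ratmap Z$ is equivariant by \S\ref{sub:mrc}, and $0<\dim Z<n$.
So $\dr(G|_Z)=\dim Z-1$ by Lemma~\ref{lem:fibration}(3).
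As $Z$ is not uniruled, either it is a curve of positive genus or Theorem~\ref{thm:max} applies.
This gives the list of birational types.

Suppose $\dim Z\ge3$.
Then $Z$ is equivariantly birational to $A/\Gamma$, and $G$ acts on $A$.
The general fibers of $\pi$ are irreducible, so $\bC(X)\otimes_{\bC(Z)}\bC(A)$ is a field.
Let $X'$ be the normalization of $X$ in it.
The group $G$ acts on this field, hence on $X'$, and both $X'\to X$ and $X'\ratmap A$ are equivariant.
The general fibers of the latter map are birational to those of $\pi$, and $A$ contains no rational curve.
So it is an MRC fibration.

Let $D$ be a prime divisor on $X$.
The map $X\ratmap A/\Gamma$ is defined at the generic point of $D$.
If it sends this point into the smooth locus, then $X'\to X$ is \'etale over it, being locally a base change of $A\to A/\Gamma$.
So every branch divisor maps to one of the finitely many singular points.
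Finally, the graph of $\pi$ is equidimensional over $Z$, so the image of $D$ in $Z$ has codimension at most one.
Thus $D$ can map to a point only if $Z\ratmap A/\Gamma$ contracts a divisor.
\end{proof}

\begin{example}\label{ex:neg}
With $T$ as in Example~\ref{ex:zero}, let $G=G_3$ act on $X=T\times\mathbb P^1$ through the first factor.
Then Hyp$(4,2)$ holds, $X$ is uniruled, and $Z$ is birational to $T$, so $\dim Z=3$.
Being smooth and simply connected, $X$ has no nontrivial quasi-\'etale cover and no nonconstant rational map to an abelian variety.
This contradicts the last sentence of \cite[Theorem~1.2(3)]{HL21}.
\end{example}

\begin{remark}
Nothing is lost by our choice of $X'$.
If $X\ratmap A/\Gamma$ lifts to $A$ on some cover of $X$, then the function field of that cover contains $\bC(X)\otimes_{\bC(Z)}\bC(A)$, so the cover factors through $X'$.
Hence $X'\to X$ is quasi-\'etale whenever any such cover is.
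\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemmas~\ref{lem:pos}, \ref{lem:zero} and~\ref{lem:neg}.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Bea83]{Bea83}
A.~Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, Classification of algebraic and analytic manifolds (Katata, 1982), Progr. Math. \textbf{39}, Birkh\"auser, 1983, 1--26.

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D. Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Bir67]{Bir67}
G.~Birkhoff, \emph{Linear transformations with invariant cones}, Amer. Math. Monthly \textbf{74} (1967), 274--276.

\bibitem[BDPP13]{BDPP13}
S.~Boucksom, J.-P. Demailly, M.~P\u{a}un and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

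\bibitem[Can99]{Can99}
S.~Cantat, \emph{Dynamique des automorphismes des surfaces projectives complexes}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{328} (1999), 901--906.

\bibitem[DN11]{DN11}
T.-C. Dinh and V.-A. Nguy\^en, \emph{Comparison of dynamical degrees for semi-conjugate meromorphic maps}, Comment. Math. Helv. \textbf{86} (2011), 817--840.

\bibitem[DS04]{DS04}
T.-C. Dinh and N.~Sibony, \emph{Groupes commutatifs d'automorphismes d'une vari\'et\'e k\"ahl\'erienne compacte}, Duke Math. J. \textbf{123} (2004), 311--328.

\bibitem[GKP16]{GKP16}
D.~Greb, S.~Kebekus and T.~Peternell, \emph{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties}, Duke Math. J. \textbf{165} (2016), 1965--2004.

\bibitem[Hu20]{Hu20}
F.~Hu, \emph{A theorem of Tits type for automorphism groups of projective varieties in arbitrary characteristic}, with an appendix by T.~Terasoma, Math. Ann. \textbf{377} (2020), 1573--1602.

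\bibitem[HL21]{HL21}
F.~Hu and S.~Li, \emph{Free abelian group actions on normal projective varieties: submaximal dynamical rank case}, Canad. J. Math. \textbf{73} (2021), 1057--1073; arXiv:1907.00229.

\bibitem[HZ25]{HZ25}
F.~Hu and G.~Zhong, \emph{Canonical heights for abelian group actions of maximal dynamical rank}, Forum Math. Sigma \textbf{13} (2025), e18.

\bibitem[Kaw85]{Kaw85}
Y.~Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. \textbf{363} (1985), 1--46.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[Li26]{Li26}
S.~Li, \emph{Free abelian group actions on projective fibered varieties}, preprint (2026), arXiv:2610.25778.

\bibitem[Miy87]{Miy87}
Y.~Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10}, North-Holland, 1987, 449--476.

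\bibitem[Nak04]{Nak04}
N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, Math. Soc. Japan, 2004.

\bibitem[Nak10]{Nak10}
N.~Nakayama, \emph{Intersection sheaves over normal schemes}, J. Math. Soc. Japan \textbf{62} (2010), 487--595.

\bibitem[NZ10]{NZ10}
N.~Nakayama and D.-Q. Zhang, \emph{Polarized endomorphisms of complex normal varieties}, Math. Ann. \textbf{346} (2010), 991--1018.

\bibitem[OT15]{OT15}
K.~Oguiso and T.~T. Truong, \emph{Explicit examples of rational and Calabi--Yau threefolds with primitive automorphisms of positive entropy}, J. Math. Sci. Univ. Tokyo \textbf{22} (2015), 361--385.

\bibitem[Uen75]{Uen75}
K.~Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. \textbf{439}, Springer, 1975.

\bibitem[Zha09]{Zha09}
D.-Q. Zhang, \emph{A theorem of Tits type for compact K\"ahler manifolds}, Invent. Math. \textbf{176} (2009), 449--459.

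\bibitem[Zha13]{Zha13}
D.-Q. Zhang, \emph{Algebraic varieties with automorphism groups of maximal rank}, Math. Ann. \textbf{355} (2013), 131--146.

\bibitem[Zha16]{Zha16}
D.-Q. Zhang, \emph{$n$-dimensional projective varieties with the action of an abelian group of rank $n-1$}, Trans. Amer. Math. Soc. \textbf{368} (2016), 8849--8872.

\end{thebibliography}

\end{document}
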